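\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\Sm}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\CR}{\operatorname{cr}}
\newcommand{\ex}{\operatorname{ex}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exam}[thm]{Example}

\title{Complementary symmetric Rote sequences: a short proof of the formulae
for the critical exponent and the recurrence function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Dvo\v{r}\'akov\'a, Medkov\'a, and Pelantov\'a
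for the critical exponent of complementary symmetric Rote sequences. Up to its language,
such a sequence is $\lfloor i\alpha\rfloor \bmod 2$, and it breaks a given period exactly
when $i\alpha \bmod 1$ falls into one interval. A single elementary lemma on return times
therefore gives the longest repetition of every period. The same lemma, applied modulo $2$,
yields the formula for the recurrence function.

\medskip
\noindent\textbf{Keywords:} critical exponent, recurrence function, Rote sequence,
irrational rotation, return time
\end{abstract}

\section*{Introduction}

We consider binary sequences $\vv=v_0v_1v_2\cdots$ for which the sums
$v_i+v_{i+1}\bmod 2$ form a Sturmian sequence. By a theorem of Rote \cite{Ro}, these are
the complementary symmetric (CS) Rote sequences. Their repetitions attracted attention when
Currie, Mol, and Rampersad \cite{CMR} confirmed that the least critical exponent of a binary
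sequence rich in palindromes is attained in this class.

Dvo\v{r}\'akov\'a, Medkov\'a, and Pelantov\'a \cite{DMP} expressed the critical exponent of
an arbitrary CS Rote sequence by means of a continued fraction. Their proof reduces the
problem to return words to bispecial factors, transfers the indices of these words to the
Sturmian sequence, and computes them by induction along its S-adic representation. They also
found the recurrence function, using in addition Rauzy graphs, palindromes, and the return
words described in \cite{MPV}. Dolce, Dvo\v{r}\'akov\'a, and Pelantov\'a \cite{DDP} later gave
a general formula for the critical exponent which streamlines the first step. It still takes
the bispecial factors and their shortest return words as its input.

In this paper, we reprove both formulae of \cite{DMP} in full generality, see
Theorems~\ref{T_cr} and~\ref{T_rec}. We need no special factors, no return words, and no result on
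powers in Sturmian sequences. Instead of fixing a factor and asking for its index, we fix a
period $n$ and ask where $v_{i+n}\neq v_i$. These positions are the visits of a rotation to one
interval, and the longest wait for a visit can be read off from a suitable basis of $\Z^2$.
The coordinates of the period in the same basis then show which periods matter. Besides
textbook properties of continued fractions and the density of irrational rotations, we only
use the classical descriptions of Rote and Sturmian sequences recalled in Section~\ref{S_prel}.

The tools have a long history. The construction of CS Rote sequences from rotations is due to
Rote \cite{Ro}. Our Lemma~\ref{L_gap} is a form of the three gap theorem for return times, see
Slater \cite{Sl}; we include its proof. Lattices were used for the companion theorem on
distances by Marklof and Str\"ombergsson \cite{MS}. Alessandri and Berth\'e \cite{AB} applied
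both theorems to words, in particular to the recurrence function of Sturmian sequences.
Closest in spirit is the work of Peltom\"aki \cite{Pe}, who reproved the results of Damanik and
Lenz on Sturmian powers by locating the intervals of conjugates of standard and semistandard
words on the circle. Fixing only the period lets us avoid such an analysis. The interval we use
instead is the one that decides the number of ones in a Sturmian factor of length $n$, and it is
familiar from the study of abelian powers \cite{Fi}.

Section~\ref{S_prel} fixes the notation and replaces $\vv$ by the sequence
$\lfloor i\alpha\rfloor \bmod 2$. The lemma on return times is proved in Section~\ref{S_ret}.
We apply it to the critical exponent in Section~\ref{S_cr} and to the recurrence function in
Section~\ref{S_rec}.

\section{Preliminaries}\label{S_prel}

Sequences are indexed by $\N=\{0,1,2,\dots\}$ and take values in $\{0,1\}$. The set of factors of
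$\vv$ is its \emph{language} $\LL(\vv)$. A word $w=w_0\cdots w_{L-1}$ has the \emph{period}
$n\geq1$ if $w_{j+n}=w_j$ whenever $0\leq j<L-n$. We put
\[
\ex(n)=\sup\{|w|/n : w\in\LL(\vv)\text{ has the period } n\},
\]
so that the \emph{critical exponent} of $\vv$ is $\CR(\vv)=\sup_{n\geq1}\ex(n)$. The value
$R_\vv(n)$ of the \emph{recurrence function} is the least $L$ such that every factor of length
$n$ occurs in every factor of length $L$. Both notions depend on $\LL(\vv)$ only.

A sequence is \emph{Sturmian} if it has $n+1$ factors of each length $n$. It is a \emph{CS Rote
sequence} if it has $2n$ factors of each length $n\geq1$ and its language is invariant under
$0\leftrightarrow1$. For a non-empty word or a sequence $v$, let $\Sm(v)$ have the letters
$v_i+v_{i+1}\bmod 2$.

\begin{prop}[\cite{Ro}]\label{P_Rote}
A binary sequence $\vv$ is a CS Rote sequence exactly when $\Sm(\vv)$ is Sturmian.
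\end{prop}

\begin{prop}[{\cite{MH}, see also \cite[Chapter 2]{Lo}}]\label{P_MH}
In a Sturmian sequence $\uu$, the letter $1$ has an irrational frequency $\alpha\in(0,1)$.
The sequence $(\lfloor(i+1)\alpha\rfloor-\lfloor i\alpha\rfloor)_{i\in\N}$ is Sturmian and has
the language $\LL(\uu)$.
\end{prop}

The formulae of \cite{DMP} are stated in the following well-known parametrization. Each Sturmian
language belongs to a unique \emph{standard} Sturmian sequence $\uu$, i.e., one for which $0\uu$
and $1\uu$ are Sturmian too. Consider the morphisms $G\colon 0\mapsto10,\ 1\mapsto1$ and
$D\colon 0\mapsto0,\ 1\mapsto01$. The \emph{directive sequence} of $\uu$ is the unique sequence
$\Delta_0\Delta_1\cdots$ over $\{G,D\}$ for which there are standard Sturmian sequences
$\uu^{(j)}$ with $\uu^{(0)}=\uu$ and $\uu^{(j)}=\Delta_j(\uu^{(j+1)})$. It has the form
$G^{a_1}D^{a_2}G^{a_3}\cdots$ (\emph{type $G$}) or $D^{a_1}G^{a_2}D^{a_3}\cdots$ (\emph{type $D$})
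with positive integers $a_N$.

\begin{nota}\label{N_main}
Throughout, $\vv$ is a CS Rote sequence, $\uu$ is the standard Sturmian sequence with
$\LL(\uu)=\LL(\Sm(\vv))$, and $\alpha$ is the frequency of $1$ in $\uu$. The numbers $a_N$ come
from the directive sequence of $\uu$. The convergents of $\theta=[0,a_1,a_2,\dots]$ are $p_N/q_N$,
where $p_{-1}=q_0=1$ and $p_0=q_{-1}=0$. For $N\geq-1$ we put
\[
q'_N=p_N+q_N,\qquad
k_N=\begin{cases}q_N&\text{for type } G,\\ p_N&\text{for type } D,\end{cases}\qquad
e_N=(q'_N,k_N)\in\Z^2.
\]
\end{nota}

\begin{lem}\label{L_model}
We have $\alpha=\frac1{1+\theta}$ for type $G$ and $\alpha=\frac\theta{1+\theta}$ for type $D$.
The sequences $\vv$ and $(\lfloor i\alpha\rfloor\bmod2)_{i\in\N}$ have the same language.
\end{lem}

\begin{proof}
For a Sturmian sequence, let $\rho$ be the frequency of $1$ divided by the frequency of $0$.
Applying $G$ adds $1$ to $\rho$, and applying $D$ adds $1$ to $1/\rho$. Let $\xi_N$ be the value
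of $\rho$, resp.\ $1/\rho$, for $\uu^{(a_1+\dots+a_{N-1})}$ if the $N$th block of the directive
sequence is $G^{a_N}$, resp.\ $D^{a_N}$. Then $\xi_N=a_N+1/\xi_{N+1}>1$ for all $N\geq1$. Hence
$\xi_1=1/\theta$, which is the first claim.

By Propositions~\ref{P_Rote} and~\ref{P_MH}, both sequences in the second claim are CS Rote
sequences whose $\Sm$-images have the language $\LL(\uu)$. Since $\Sm(w)$ determines $w$ up to
$0\leftrightarrow1$, the non-empty factors of either sequence are all the words $w$ with
$\Sm(w)\in\LL(\uu)$.
\end{proof}

From now on, we therefore assume that $v_i=\lfloor i\alpha\rfloor\bmod2$. A vector
$z=(n,k)\in\Z^2$ has the \emph{length} $\ell(z)=n$ and the \emph{error} $\lambda(z)=n\alpha-k$.
Both are linear in $z$. We write $\|z\|=|\lambda(z)|$ and $\delta_N=\|e_N\|$.
By Lemma~\ref{L_model}, $\lambda(e_N)=\pm\frac{q_N\theta-p_N}{1+\theta}$, where the sign depends
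only on the type. The usual properties of convergents thus read as follows, for all $N\in\N$.
\begin{itemize}
\item The vectors $e_{N-1},e_N$ form a basis of $\Z^2$, and $e_{N+1}=a_{N+1}e_N+e_{N-1}$.
\item The errors $\lambda(e_{-1}),\lambda(e_0),\lambda(e_1),\dots$ alternate in sign, and their
absolute values strictly decrease to $0$. Moreover,
\begin{equation}\label{E_delta}
\delta_{-1}+\delta_0=1\qquad\text{and}\qquad\delta_{N-1}=a_{N+1}\delta_N+\delta_{N+1}.
\end{equation}
\end{itemize}

\section{Return times to an interval}\label{S_ret}

In this section, $c\in\{1,2\}$ and $\Lambda_c=\Z\times c\Z$. The lemma below will be used with
$c=1$ for the critical exponent and with $c=2$ for the recurrence function.

\begin{defi}
An integer $i$ is a \emph{visit} to an interval $I$ modulo $c$ if $i\alpha\in I+c\Z$.
We denote by $T_c(I)$ the least $T$ such that any $T$ consecutive elements of $\N$ include a visit.
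\end{defi}

As $\alpha$ is irrational, every interval of positive length has infinitely many positive and
infinitely many negative visits.

\begin{lem}\label{L_gap}
Let $r,s$ be a basis of $\Lambda_c$ with positive lengths and with errors of opposite signs.
\begin{enumerate}
\item If $z\in\Lambda_c$, $\ell(z)>0$, and $\|z\|<\|r\|+\|s\|$, then $z=xr+ys$ with $x,y\in\N$.
\item If $I=[b,b+h)$ and $\max\{\|r\|,\|s\|\}\leq h<\|r\|+\|s\|$, then $T_c(I)=\ell(r)+\ell(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry, we may assume that $\lambda(r)=\epsilon>0$ and $\lambda(s)=-\eta<0$.

1. Write $z=xr+ys$ with $x,y\in\Z$. One coefficient is positive because $\ell(z)>0$. If the other
were negative, we would get $\|z\|=|x|\epsilon+|y|\eta\geq\epsilon+\eta$.

2. Let $i$ be a visit, say $i\alpha\in b+t+c\Z$ with $t\in[0,h)$. Then $i+n$ is a visit if and
only if
\begin{equation}\label{E_return}
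t+\lambda(z)\in[0,h)
\end{equation}
for some $z\in\Lambda_c$ of length $n$. By assumption, $0\leq h-\epsilon<\eta\leq h$. The three parts
\[
[0,h-\epsilon),\qquad[h-\epsilon,\eta),\qquad[\eta,h)
\]
of $[0,h)$ are translated by $\lambda(r)$, $\lambda(r+s)$, $\lambda(s)$ onto $[\epsilon,h)$,
$[h-\eta,\epsilon)$, $[0,h-\eta)$, respectively. All three images lie in $[0,h)$, so consecutive
visits differ by at most $\ell(r)+\ell(s)$.

Now choose a visit $i\in\N$ with $t$ in the middle part. If $z\in\Lambda_c$ has positive length and
satisfies \eqref{E_return}, then $\|z\|<h$, and Item~1 gives $z=xr+ys$ with $x,y\in\N$. Since
$t+\epsilon\geq h$ and $t-\eta<0$, neither $y$ nor $x$ is zero. Hence the next visit is
$i+\ell(r)+\ell(s)$.
\end{proof}

\section{The critical exponent of CS Rote sequences}\label{S_cr}

We first compute $\ex(n)$ for every $n$. For $N\in\N$ and $0\leq m<a_{N+1}$, the vectors
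\begin{equation}\label{E_rs}
r=e_N\qquad\text{and}\qquad s=me_N+e_{N-1}
\end{equation}
form a basis of $\Z^2$ with positive lengths. By \eqref{E_delta}, their errors have opposite signs
and $\|s\|=\delta_{N-1}-m\delta_N>\delta_N=\|r\|$. Thus Item~2 of Lemma~\ref{L_gap} applies to all
$h$ in
\[
J_{N,m}=\bigl[\,\|s\|,\ \|r\|+\|s\|\,\bigr)
=\bigl[\,\delta_{N-1}-m\delta_N,\ \delta_{N-1}-(m-1)\delta_N\,\bigr).
\]
For a fixed $N$, these intervals partition $[\delta_N+\delta_{N+1},\,\delta_{N-1}+\delta_N)$.
All of them together therefore partition $(0,1)$.

\begin{prop}\label{P_ex}
If $z\in\Lambda_2$ has length $n\geq1$ and $\|z\|\in J_{N,m}$, then, with $r,s$ from \eqref{E_rs},
\[
\ex(n)=1+\frac{\ell(r)+\ell(s)-1}{n}=1+\frac{(m+1)q'_N+q'_{N-1}-1}{n}.
\]
\end{prop}

\begin{proof}
Write $z=(n,k)$ and $\lambda=\lambda(z)$. We have
$\lfloor(i+n)\alpha\rfloor=k+\lfloor i\alpha+\lambda\rfloor$, where $k$ is even and $|\lambda|<1$.
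Consequently,
\[
v_{i+n}\neq v_i\iff\lfloor i\alpha+\lambda\rfloor\neq\lfloor i\alpha\rfloor\iff i\alpha\in I+\Z,
\]
where $I=[-\lambda,0)$ if $\lambda>0$ and $I=[0,-\lambda)$ if $\lambda<0$. The longest run of
indices $i$ with $v_{i+n}=v_i$ thus has $T_1(I)-1$ elements, so the longest factor with the
period $n$ has length $n+T_1(I)-1$. By Lemma~\ref{L_gap}, $T_1(I)=\ell(r)+\ell(s)$.
\end{proof}

We can now prove the main theorem of \cite{DMP}. The symbol $k_N$ lets us state it for both types
of directive sequences at once.

\begin{thm}[{\cite[Section 6]{DMP}}]\label{T_cr}
With Notation~\ref{N_main}, every CS Rote sequence $\vv$ satisfies
$\CR(\vv)=\sup(M_1\cup M_2\cup M_3)$, where
\begin{align*}
M_1&=\Bigl\{a_{N+1}+2+\frac{q'_{N-1}-1}{q'_N}\ :\ N\geq0,\ k_N\text{ even}\Bigr\},\\
M_2&=\Bigl\{\frac{a_{N+1}+2}{2}+\frac{q'_{N-1}-1}{2q'_N}\ :\ N\geq0,\ k_N\text{ odd}\Bigr\},\\
M_3&=\Bigl\{2+\frac{q'_N-1}{q'_{N-1}+q'_N}\ :\ N\geq1,\ k_{N-1}\text{ and }k_N\text{ odd},\
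a_{N+1}>1\Bigr\}.
\end{align*}
\end{thm}

\begin{proof}
Denote the supremum by $\mu$. The elements of $M_1$, $M_2$, $M_3$ are of the form $\beta_N$,
$\frac12\beta_N$, $\gamma_N$, respectively, where
\[
\beta_N=2+\frac{q'_{N+1}-1}{q'_N}\qquad\text{and}\qquad
\gamma_N=2+\frac{q'_N-1}{q'_{N-1}+q'_N}.
\]

\emph{Lower bound.} Under the conditions defining $M_j$, the vector $z$ in the corresponding row
below belongs to $\Lambda_2$. Proposition~\ref{P_ex} gives the last column.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|c}
 & z & \|z\| & \ex(\ell(z))\\ \hline
M_1 & e_N & \delta_N\in J_{N+1,0} & \beta_N\\
M_2 & 2e_N & 2\delta_N\in J_{N,a_{N+1}-1}=[\delta_N+\delta_{N+1},\,2\delta_N+\delta_{N+1})
 & \frac12\beta_N\\
M_3 & e_{N-1}+e_N & \delta_{N-1}-\delta_N\in J_{N,1} & \gamma_N
\end{array}
\]
Hence $\CR(\vv)\geq\mu$.

\emph{Upper bound.} First note that $\mu\geq2$. Indeed, if $M_1$ is empty, then $k_0$, $k_1$, and
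$k_2=a_2k_1+k_0$ are odd, so $a_2$ is even and $\gamma_1\in M_3$.

Given $n\geq1$, let $k$ be the even integer nearest to $n\alpha$, and put $z=(n,k)$. Then
$0<\|z\|<1$, so $\|z\|$ lies in some $J_{N,m}$ and $\ex(n)$ is given by Proposition~\ref{P_ex}.
By Item~1 of Lemma~\ref{L_gap}, $z=xr+ys$ with $x,y\in\N$ and $r,s$ from \eqref{E_rs}.
\begin{itemize}
\item If $x,y\geq1$, then $n\geq\ell(r)+\ell(s)$, and so $\ex(n)<2\leq\mu$.

\item If $y=0$, then $x\geq2$ because $\|z\|\geq\|s\|>\|r\|$. As $\ell(r)+\ell(s)\leq q'_{N+1}$,
we get
\[
\ex(n)\leq1+\frac{q'_{N+1}-1}{2q'_N}=\tfrac12\beta_N.
\]
This is at most $\mu$ for either parity of $k_N$.

\item If $x=0$, then $y=1$ because $\|z\|<\|r\|+\|s\|<2\|s\|$. Thus $k=mk_N+k_{N-1}$ and
\[
\ex(n)=2+\frac{q'_N-1}{mq'_N+q'_{N-1}}.
\]
This equals $2$ for $N=0$, so let $N\geq1$. If $k_{N-1}$ is even, then
$\ex(n)\leq\beta_{N-1}\in M_1$. If $k_{N-1}$ is odd, then so are $m$ and $k_N$, since $k$ is even.
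Then $1\leq m<a_{N+1}$ and $\ex(n)\leq\gamma_N\in M_3$.
\end{itemize}
In all cases $\ex(n)\leq\mu$, and therefore $\CR(\vv)\leq\mu$.
\end{proof}

\begin{exam}\label{X_1}
The directive sequence $G(D^2G^2)^\omega$ gives $\alpha=2-\sqrt2$ and
\[
\vv=0011001001101100110\cdots.
\]
Here $e_0=(1,1)$, $e_1=(2,1)$, and $e_2=(5,3)$. The vector $e_0+e_1=(3,2)$ yields
$\ex(3)=\gamma_1=\frac73$, attained by the factor $1001001$. The vector $2e_1=(4,2)$ yields
$\ex(4)=\frac12\beta_1=2$, attained by $01100110$.
\end{exam}

\section{The recurrence function of CS Rote sequences}\label{S_rec}

The occurrences of a factor of $\vv$ are also the visits to an interval, this time modulo $2$.

\begin{lem}\label{L_arcs}
Let $N\in\N$ and $q'_N\leq n<q'_{N+1}$. For each factor $w$ of $\vv$ of length $n+1$, there is an
interval $I_w=[b_w,b_w+h_w)$ such that $w$ occurs at the position $i\in\N$ if and only if
$i\alpha\in I_w+2\Z$. Moreover, $\min_w h_w=\delta_N$.
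\end{lem}

\begin{proof}
The points $k-j\alpha$ with $k\in\Z$ and $0\leq j\leq n$ cut $\R$ into left-closed, right-open
intervals, of which there are $2(n+1)$ modulo $2$. The word
$(\lfloor t+j\alpha\rfloor\bmod2)_{0\leq j\leq n}$ is constant as $t$ runs through one of them,
and it depends only on $t$ modulo $2$. For $t=i\alpha$, it is the factor at the position $i$.
As $\vv$ has $2(n+1)$ factors of length $n+1$, the intervals modulo $2$ correspond bijectively to
these factors.

The cut points $0$ and $k_N-q'_N\alpha$ are at distance $\delta_N$. Two closer cut points would give
$z\in\Z^2$ with $1\leq\ell(z)<q'_{N+1}$ and $\|z\|<\delta_N$. By Item~1 of Lemma~\ref{L_gap}
for the basis $e_N,e_{N+1}$, such a $z$ would be a positive multiple of $e_N$, which contradicts
$\|z\|<\delta_N$.
\end{proof}

Since $e_N,e_{N+1}$ is a basis of $\Z^2$, the numbers $k_N$ and $k_{N+1}$ are not both even.
Exactly one of the following cases therefore occurs.

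\begin{thm}[{\cite[Section 8]{DMP}}]\label{T_rec}
With Notation~\ref{N_main}, let $N\in\N$ and $q'_N\leq n<q'_{N+1}$. Then $R_\vv(n+1)=n+L$, where
\[
L=\begin{cases}
2q'_{N+1}+q'_N & \text{if $k_N$ is even and $a_{N+2}>1$},\\
2q'_{N+2} & \text{if $k_N$ is even and $a_{N+2}=1$},\\
q'_{N+2}+2q'_{N+1}+q'_N & \text{if $k_{N+1}$ is even},\\
3q'_{N+1}+q'_N & \text{if $k_N,k_{N+1}$ are odd and $a_{N+2}>1$},\\
q'_{N+3}+q'_{N+2}+q'_{N+1} & \text{if $k_N,k_{N+1}$ are odd and $a_{N+2}=1$}.
\end{cases}
\]
\end{thm}

The third line covers two cases of \cite{DMP}, as it equals $2q'_{N+2}+q'_{N+1}$ when $a_{N+2}=1$.

\begin{proof}
We first show that $T_2(I)=L$ for every interval $I=[b,b+\delta_N)$. Let $\sigma$ be the sign of
$\lambda(e_N)$. In the five cases, taken in the above order, we choose $r$ and $s$ as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
r & s & \sigma\lambda(r) & -\sigma\lambda(s)\\ \hline
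e_N & 2e_{N+1} & \delta_N & 2\delta_{N+1}\\
e_N & 2e_{N+1}+r & \delta_N & \delta_{N+1}-\delta_{N+2}\\
2e_N+(a_{N+2}+1)s & e_{N+1} & \delta_N-\delta_{N+1}+\delta_{N+2} & \delta_{N+1}\\
e_N+e_{N+1} & 2e_{N+1} & \delta_N-\delta_{N+1} & 2\delta_{N+1}\\
e_N+e_{N+1} & 2e_{N+1}+a_{N+3}r & \delta_N-\delta_{N+1} & \delta_{N+1}+\delta_{N+3}
\end{array}
\]
To read off the errors, note that $s=e_{N+1}+e_{N+2}$ in the second row, $r=e_N+e_{N+1}+e_{N+2}$ in
the third row, and $r=e_{N+2}$, $s=e_{N+1}+e_{N+3}$ in the fifth row. In every row,
$\ell(r)+\ell(s)=L$.

If $f,g$ is a basis of $\Z^2$ with $f\in\Lambda_2$, then $g\notin\Lambda_2$, so $f,\,2g+jf$ is a
basis of $\Lambda_2$ for any $j\in\Z$. Each of the five pairs has this form. The last two entries
of each row are positive and their sum exceeds $\delta_N$. Each of them is at most $\delta_N$,
because \eqref{E_delta} gives $\delta_N>\delta_{N+1}+\delta_{N+3}$ in all cases and
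$\delta_N>2\delta_{N+1}$ if $a_{N+2}>1$. Thus $T_2(I)=L$ by Lemma~\ref{L_gap}.

The factors of length $n+1$ inside a factor of length $n+T$ start at $T$ consecutive positions.
Lemma~\ref{L_arcs} therefore gives $R_\vv(n+1)=n+\max_wT_2(I_w)$. Every $I_w$ contains an interval
$[b,b+\delta_N)$, so $T_2(I_w)\leq L$, and equality holds for the shortest $I_w$.
\end{proof}

\begin{exam}
For the sequence from Example~\ref{X_1} and $N=0$, the fourth case gives $L=3q'_1+q'_0=7$ and
$R_\vv(2)=8$. The factor $11$ indeed has the consecutive occurrences $2$ and $9$.
\end{exam}

\end{document}
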